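\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Smallest totient: a short proof]
{A short proof of the bound for the smallest totient in a residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jha proved that every reduced residue class modulo an odd integer $m$ contains a value $\varphi(n)$ with $n\le m^{2+o(1)}$. We give a short proof whose only non-elementary input is the Bombieri--Vinogradov theorem.
\end{abstract}

\maketitle

\section{Introduction}
The values of Euler's function $\varphi$ are called totients. Dence and Pomerance \cite{DP} and Ford, Konyagin and Pomerance \cite{FKP} studied which residue classes contain one. By analogy with Linnik's theorem, one may also ask how soon the first totient appears. For odd $m$ and $\gcd(a,m)=1$, write $N(a,m)$ for the least $n\ge1$ with $\varphi(n)\equiv a\Mod m$.

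Friedlander and Shparlinski \cite{FS} bounded $N(a,m)$ by $O_\epsilon(m^{5/2+\epsilon})$ for prime $m$, and by $O_\epsilon(m^{3+\epsilon})$ when all prime factors of $m$ exceed a suitable power of $\log m$. Garaev \cite{G} lowered the first exponent to $2+\epsilon$, and Cilleruelo and Garaev \cite{CG} did the same for the second. Jha \cite{J} then removed the condition on the prime factors. Our purpose is to give a simpler proof of that result.

\begin{thm}[Jha]\label{main}
Let $\epsilon>0$. If $m\ge1$ is odd and $\gcd(a,m)=1$, then
\[N(a,m)\ll_\epsilon m^{2+\epsilon}.\]
\end{thm}

Like Jha, we use characters to solve $(p_1-1)(p_2-1)(p_3-1)\equiv b\Mod m$ in primes, and we distinguish small conductors from large ones. There are two simplifications.

The first concerns the main term. When $m$ has small prime factors, nonprincipal characters of small conductor are not negligible. In \cite{J} their sums are evaluated explicitly for all three primes, the character of conductor $3$ is set apart, and a numerical bound for an Euler product shows that the others cannot cancel the principal term. We instead replace $p_1$ and $p_2$ by arbitrary units modulo $m$. The main term then counts solutions of a congruence in units, and the Chinese remainder theorem shows at once that it is large. None of those three steps is needed.

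The second is that we do without Rakhmonov's estimate \cite{R} for character sums over shifted primes, which is quoted in \cite{J}. Our primes $p_1,p_2$ are larger than $m$, and saving any fixed power of the conductor is enough. Such a saving follows quickly from Vaughan's identity and the size of a Gauss sum. No lemma from the earlier papers on $N(a,m)$ is assumed.

\subsection{Notations}
We fix an integer $k\ge2$, on which implied constants may depend. Put $L=\log m$, $G=(\mathbb Z/m\mathbb Z)^\times$ and $e(t)=e^{2\pi it}$. The variable $p$ runs over primes and $\chi$ over the Dirichlet characters modulo $m$, with $\chi_0$ the principal one. We write $\bar v$ for the inverse of $v$ modulo $m$, and $\|\alpha\|$ for the $\ell^2$ norm of a sequence. The $j$-fold divisor function is $\tau_j$, and $\tau=\tau_2$. We freely use the estimates of Chebyshev and Mertens, and the elementary bounds
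\[\tau(n)\ll_\delta n^\delta,\qquad \frac n{\varphi(n)}\ll\log 2n,\qquad
\sum_{n\le y}\tau_j(n)^2\ll_j y(\log 2y)^{j^2-1}.\]

\subsection{Acknowledgements}
Several ideas are borrowed. Products of three primes were used in \cite{FS}. Taking one prime short and using a high moment of its character sum comes from \cite{G,CG}. The factor $4$ in Section~\ref{setup} is Jha's, and Lemma~\ref{small} condenses the first step of \cite[Section 3]{J}. Congruences like that of Lemma~\ref{local} go back to \cite{DP}; see also \cite[Lemma 4.1]{FK}. Lemma~\ref{bil} adapts a classical bilinear inequality of Vinogradov. Lemma~\ref{large} is a weak substitute for Rakhmonov's estimate, and Vaughan's identity is a standard tool for such sums (see \cite{K}). Comparison with a model on $G$ is a simple case of transference, which Matom\"aki and Ter\"av\"ainen \cite{MT} also carry out with the help of a short prime.

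\section{Setup}\label{setup}
It suffices to prove that $N(a,m)\le32m^{2+3/k}$ when $m$ is odd and large in terms of $k$. Indeed, $k$ is arbitrary, and the finitely many remaining moduli are covered by $N(a,1)=1$ and $N(a,m)\le N(a,m^j)$ with $j$ large. So let $m$ be large, put
\[x_1=m^{1+1/k},\qquad x_2=2x_1,\qquad x_3=\tfrac12m^{1/k},\]
and let $I_j$ be the set of primes in $(x_j,2x_j]$. These sets are disjoint and lie in $(3,m^2]$.

If $3\mid m$ and $a\equiv2\Mod3$, define $b\in G$ by $2b\equiv a\Mod m$. Otherwise let $b=a$. Thus $b\equiv1\Mod3$ whenever $3\mid m$. We shall solve
\begin{equation}\label{cong}
(p_1-1)(p_2-1)(p_3-1)\equiv b\Mod m,\qquad p_j\in I_j.
\end{equation}
Then $n=4p_1p_2p_3$ in the first case, and $n=p_1p_2p_3$ in the second, satisfies $\varphi(n)\equiv a\Mod m$ and $n\le32m^{2+3/k}$.

Define
\[S_j(\chi)=\frac1{x_j}\sum_{p\in I_j}\chi(p-1)\log p,\qquad
R(\chi)=\frac1{\varphi(m)}\sum_{v\in G}\chi(v-1),\]
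and
\[J=\sum_\chi\overline\chi(b)S_1(\chi)S_2(\chi)S_3(\chi),\qquad
J_0=\sum_\chi\overline\chi(b)R(\chi)^2S_3(\chi).\]
By orthogonality $J$ is a weighted count of the solutions of \eqref{cong}, and $J_0$ is the corresponding count with $p_1,p_2$ replaced by elements of $G$. We prove that $J>0$ by showing that
\begin{equation}\label{goal}
J_0\gg L^{-4}\qquad\text{and}\qquad J-J_0\ll L^{-5}.
\end{equation}

\begin{lem}\label{local}
Let $c\in G$, with $c\equiv1\Mod3$ if $3\mid m$. The number $\nu(c)$ of pairs $(v,w)\in G^2$ with $(v-1)(w-1)\equiv c\Mod m$ satisfies $\nu(c)\gg mL^{-3}$.
\end{lem}

\begin{proof}
Every $t$ modulo $m$ with $t(t+1)(t+c)$ coprime to $m$ gives a solution $v=1+t$, $w=1+c\bar t$. This condition excludes at most three classes modulo each prime factor of $m$, and it allows $t\equiv1\Mod3$ if $3\mid m$. As $m$ is odd, the Chinese remainder theorem gives
\[\nu(c)\ge\frac m3\prod_{5\le p\le m}\Big(1-\frac3p\Big)\gg mL^{-3}.\qedhere\]
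\end{proof}

Suppose that $p\in I_3$ and $(p-1,m)=1$. If $3\mid m$, then necessarily $p-1\equiv1\Mod3$. So the lemma always applies to $c=b\,\overline{(p-1)}$, and
\begin{equation}\label{J0}
J_0=\frac1{\varphi(m)x_3}\sum_{\substack{p\in I_3\\(p-1,m)=1}}
\nu\big(b\,\overline{(p-1)}\big)\log p\gg L^{-3}S_3(\chi_0).
\end{equation}

To compare $S_j$ with $R$, we put
\[\Delta(x,\chi)=\sum_{p\le x}\chi(p-1)\log p-xR(\chi),\]
so that $S_j(\chi)-R(\chi)=(\Delta(2x_j,\chi)-\Delta(x_j,\chi))/x_j$. Given $\chi$, let $q$ be its conductor, $\chi^*$ the primitive character modulo $q$ that induces it, and $r$ the product of the primes dividing $m$ but not $q$. Then
\begin{equation}\label{mob}
\chi(t)=\sum_{d\mid r}\mu(d)g_d(t),\qquad\text{where }g_d(t)=\chi^*(t)\mathbf 1_{d\mid t}.
\end{equation}
The function $g_d$ has period $qd$, which divides $m$.

\section{Characters of small conductor}
Our first bound for $\Delta$ is useful when $q$ is at most a power of $L$.

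\begin{lem}\label{small}
For $A>0$, $x_3\le x\le m^2$ and every $\chi$, we have $\Delta(x,\chi)\ll_A qxL^{-A}$.
\end{lem}

\begin{proof}
Let
\[E(h)=\max_{c\bmod h}\bigg|\sum_{\substack{p\le x\\p\equiv c\Mod h}}\log p
-\mathbf 1_{(c,h)=1}\frac x{\varphi(h)}\bigg|.\]
The Bombieri--Vinogradov theorem \cite[Chapter 28]{D} gives $\sum_{h\le x^{1/3}}E(h)\ll_Ax(\log x)^{-A}$. (The usual statement includes prime powers and omits nonreduced classes, which changes each term by $O(\sqrt x)$.) For $x^{1/3}<h\le m$ we have trivially $E(h)\ll x^{2/3}L$. Since $\tau(m)\ll x^{1/6}$ and $\log x\asymp L$, it follows that $\sum_{h\mid m}E(h)\ll_AxL^{-A}$.

The elements of $G$ are spread equally over the reduced classes modulo $qd$. Also $|g_d|\le1$, and $g_d$ is supported on at most $q$ classes modulo $qd$. Hence \eqref{mob} gives
\[|\Delta(x,\chi)|\le\sum_{d\mid r}qE(qd)\le q\sum_{h\mid m}E(h)\ll_A qxL^{-A}.\qedhere\]
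\end{proof}

Since $m$ is odd, $R(\chi_0)=\prod_{p\mid m}\big(1-\frac1{p-1}\big)\gg L^{-1}$. The case $q=1$, $A=2$ of the lemma therefore gives $S_3(\chi_0)\gg L^{-1}$. With \eqref{J0}, this proves the first half of \eqref{goal}.

\section{Characters of large conductor and end of the proof}
Put $F(n)=\chi_0(n)\chi(n-1)$. We begin with a bilinear estimate.

\begin{lem}\label{bil}
For $Y,Z\ge1$ and complex sequences $(\alpha_u)_{u\le Y}$ and $(\beta_v)_{v\le Z}$,
\[\sum_{u\le Y}\sum_{v\le Z}\alpha_u\beta_vF(uv)\ll
\Big(\tau(m)\sqrt{m+Y+Z}+L\sqrt{YZ/q}\Big)\|\alpha\|\|\beta\|.\]
\end{lem}

\begin{proof}
We may restrict $u$ and $v$ to be coprime to $m$, so that $F(uv)=\chi(uv-1)$. Fix $d\mid r$ and put $h=qd$. The Fourier coefficients
\[\widehat g_d(\xi)=\sum_{t\bmod h}g_d(t)e(-\xi t/h)
=\chi^*(d)\sum_{s\bmod q}\chi^*(s)e(-\xi s/q)\]
are Gauss sums of a primitive character, so $|\widehat g_d(\xi)|\le\sqrt q$ for all $\xi$ \cite[Chapter 9]{D}. Since $g_d(uv-1)=\chi^*(v)g_d(u-\bar v)$, Fourier inversion gives
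\[\sum_{u,v}\alpha_u\beta_vg_d(uv-1)=\frac1h\sum_{\xi\bmod h}\widehat g_d(\xi)
\Big(\sum_u\alpha_ue(\xi u/h)\Big)\Big(\sum_v\beta_v\chi^*(v)e(-\xi\bar v/h)\Big).\]
A class modulo $h$ contains at most $1+Y/h$ values of $u$ and $1+Z/h$ values of $v$. By Cauchy--Schwarz and Parseval, the right side is therefore at most $\|\alpha\|\|\beta\|$ times
\[\sqrt{q(1+Y/h)(1+Z/h)}\le\sqrt{m+Y+Z}+\frac1d\sqrt{YZ/q}\]
in absolute value. Now sum over $d\mid r$, using \eqref{mob}.
\end{proof}

\begin{lem}\label{large}
For $x_1\le x\le m^2$ and every $\chi$, we have $\Delta(x,\chi)\ll q^{-1/(24k)}xL^4$.
\end{lem}

\begin{proof}
Put $U=m^{1/(3k)}$ and $\eta=q^{-1/(24k)}$. Then
\[mU^3\le x,\qquad U^{-1/8}\le\eta\le1,\qquad q^{-1/2}\le\eta^2,\qquad\tau(m)\ll U^{1/4}.\]
If $Y,Z\ge U$ and $YZ\ge mU$, then $m+Y+Z\le3YZ/U$, and Lemma~\ref{bil} gives
\begin{equation}\label{II}
\sum_{u\le Y}\sum_{v\le Z}\alpha_u\beta_vF(uv)\ll\eta^2L\sqrt{YZ}\,\|\alpha\|\|\beta\|.
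\end{equation}
For $Y=Z=m$ and $\alpha=\beta=\chi_0$ the left side is $\varphi(m)^2R(\chi)$, so $R(\chi)\ll\eta L^2$. It now suffices to show that
\[\sum_{n\le x}\Lambda(n)F(n)\ll\eta xL^4,\]
because this sum differs from $\sum_{p\le x}\chi(p-1)\log p$ by $O(\sqrt x)$, and $\sqrt x\le\eta x$.

Write $f_\le$ and $f_>$ for the restrictions of a function $f$ to $n\le U$ and to $n>U$. From $\Lambda_>=\mu*1*\Lambda_>$ and $1*\Lambda=\log$ we get Vaughan's identity \cite[Chapter 24]{D},
\[\Lambda=\Lambda_\le+\mu_\le*\log-(\mu_\le*\Lambda_\le)*1+(\mu_>*1)*\Lambda_>.\]
The first term contributes $O(U)$, which is $O(\eta x)$.

For the next two terms, note that $v\mapsto F(uv)$ has period $m$, and that its sum over a period is $\varphi(m)R(\chi)$ or $0$. Hence $|\sum_{v\le y}F(uv)|\le y|R(\chi)|+m$ for all $y>0$. The function $\mu_\le*\Lambda_\le$ is $O(L)$ and is supported on $[1,U^2]$. After partial summation to remove the logarithm, these two terms contribute
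\[\ll L\sum_{u\le U^2}\Big(\frac xu|R(\chi)|+m\Big)\ll xL^2|R(\chi)|+\frac{xL}U\ll\eta xL^4.\]

The last term contributes
\[\sum_{U<u\le x/U}\alpha_u\sum_{U<v\le x/u}\Lambda(v)F(uv),
\qquad\text{where }\alpha=\mu_>*1\text{ and }|\alpha_u|\le\tau(u).\]
Split the range of $u$ into $O(L/\eta)$ intervals, each contained in some $(M,(1+\eta)M]$ with $U\le M\le x/U$. On each interval replace the condition $v\le x/u$ by $v\le x/M$. For a given $u$ this adds at most $\eta x/u+1\le2\eta x/u$ values of $v$, so the total error is
\[\ll\eta xL\sum_{u\le x}\frac{\tau(u)}u\ll\eta xL^3.\]
Each interval now gives a sum of the form \eqref{II} with $Y=2M$, $Z=x/M$, $\|\alpha\|^2\ll ML^3$ and $\|\beta\|^2\ll xL/M$. Such a sum is $O(\eta^2xL^3)$, and together they are $O(\eta xL^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove the second half of \eqref{goal}. Put $D(\chi)=S_1(\chi)S_2(\chi)-R(\chi)^2$ and let $A>0$. We apply Lemma~\ref{large} if $q>L^{24k(A+4)}$, and otherwise Lemma~\ref{small} with a larger exponent. This gives $S_j(\chi)=R(\chi)+O_A(L^{-A})$ for $j=1,2$ and every $\chi$. Since $|R(\chi)|\le1$,
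\[\max_\chi|D(\chi)|\ll_AL^{-A}.\]

Next we use Parseval's identity
\[\sum_\chi\Big|\sum_{t\in G}c_t\chi(t)\Big|^2=\varphi(m)\sum_{t\in G}|c_t|^2.\]
Each of $S_1$, $S_2$ and $R$ has coefficients $c_t\ll L/m$, since a class modulo $m$ contains at most $2x_j/m$ elements of $I_j$ for $j=1,2$. A product of $k$ numbers $p-1$ with $p\in I_3$ is less than $m$, so $S_3^k$ has coefficients $c_t\ll L^k\tau_k(t)/m$, where $1\le t<m$. Therefore
\[\sum_\chi|D(\chi)|\ll L^2,\qquad\sum_\chi|S_3(\chi)|^{2k}\ll L^{k^2+2k}.\]

Finally, every $s\ge0$ satisfies $s\le L^{-7}+L^{14k}s^{2k}$, as one sees by considering whether $s\le L^{-7}$. With $s=|S_3(\chi)|$ we obtain
\begin{align*}
|J-J_0|\le\sum_\chi|D(\chi)||S_3(\chi)|
&\le L^{-7}\sum_\chi|D(\chi)|+L^{14k}\max_\chi|D(\chi)|\sum_\chi|S_3(\chi)|^{2k}\\
&\ll_A L^{-5}+L^{k^2+16k-A}.
\end{align*}
The choice $A=k^2+16k+5$ gives \eqref{goal}. Hence $J>0$ for large $m$, and \eqref{cong} has a solution.
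\end{proof}

\begin{thebibliography}{99}

\bibitem{CG}
Javier Cilleruelo and Moubariz Z. Garaev, \emph{Least totients in arithmetic progressions}, Proc. Amer. Math. Soc. \textbf{137} (2009), no.~9, 2913--2919.

\bibitem{D}
Harold Davenport, \emph{Multiplicative number theory}, third ed., Graduate Texts in Mathematics, vol.~74, Springer, New York, 2000.

\bibitem{DP}
Thomas Dence and Carl Pomerance, \emph{Euler's function in residue classes}, Ramanujan J. \textbf{2} (1998), no.~1--2, 7--20.

\bibitem{FK}
Kevin Ford and Sergei Konyagin, \emph{Gaps between totients}, arXiv:2007.05771 (2020).

\bibitem{FKP}
Kevin Ford, Sergei Konyagin, and Carl Pomerance, \emph{Residue classes free of values of Euler's function}, Number theory in progress, Vol.~2, de Gruyter, Berlin, 1999, pp.~805--812.

\bibitem{FS}
John B. Friedlander and Igor E. Shparlinski, \emph{Least totient in a residue class}, Bull. Lond. Math. Soc. \textbf{39} (2007), no.~3, 425--432; corrigendum, ibid. \textbf{40} (2008), no.~3, 532.

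\bibitem{G}
Moubariz Z. Garaev, \emph{A note on the least totient of a residue class}, Q. J. Math. \textbf{60} (2009), no.~1, 53--56.

\bibitem{J}
Abhishek Jha, \emph{Smallest totient in a residue class}, arXiv:2412.04632 (2024).

\bibitem{K}
Bryce Kerr, \emph{Character sums over shifted primes}, arXiv:1308.1456 (2013).

\bibitem{MT}
Kaisa Matom\"aki and Joni Ter\"av\"ainen, \emph{Linnik's problem for multiplicative functions}, arXiv:2605.27833 (2026).

\bibitem{R}
Z.~Kh. Rakhmonov, \emph{On the distribution of the values of Dirichlet characters and their applications}, Trudy Mat. Inst. Steklov. \textbf{207} (1994), 286--296.

\end{thebibliography}

\end{document}
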